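# A short proof of the small viscosity limit for nonclassical multidimensional shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guès, Métivier, Williams and Zumbrun showed that a curved Lax or undercompressive shock of a possibly nonconservative system is a limit of exact solutions of a parabolic regularization, provided its profiles satisfy the uniform Evans condition and smooth $K$-families of symmetrizers exist. We give a direct proof, with rates of convergence. The low frequency analysis reduces to a change of variables in one determinant. The linear estimate is proved in a norm that allows the nonlinear iteration to start from the leading order profile. No transversality theory, Lopatinski determinant, linearized inviscid problem or high order expansion is needed.

## 1. Introduction

This paper gives a new proof of the main theorem of [GMWZ] (Theorem 1.16 there), on the limit $\varepsilon\to0$ for the $N\times N$ system
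$$\sum_{j=0}^dA_j(u)\partial_ju-\varepsilon\sum_{j,k=1}^d\partial_j\big(B_{jk}(u)\partial_ku\big)=0.\tag{1.1}$$

The original proof has four stages. The first passes from the standard Evans condition to a modified one, through transversality of profiles, two Lopatinski determinants, and block decompositions of two Evans functions. The second builds an approximate solution of high order, solving a linearized inviscid shock problem for each term. The third and fourth, a linear estimate and a nonlinear iteration, are taken from [GMWZa].

Here the first stage is replaced by Lemma 2.1 and the second is eliminated. The last two are proved in full from the general tools listed in Section 1.4. We do not discuss the separate inviscid existence theorem of [GMWZ], or its appendix on partially parabolic viscosities.

### 1.1. Inviscid shocks and profiles

**Assumption 1.1.** The real matrices $A_j,B_{jk}$ are smooth on an open set $\mathcal U^*\subset\mathbb R^N$, and $A_0$ is invertible. Put $\bar A(u,\xi)=A_0^{-1}\sum_{j\ge1}\xi_jA_j$ and $\bar B(u,\xi)=A_0^{-1}\sum\xi_j\xi_kB_{jk}$. There are open sets $\mathcal U_\pm\subset\mathcal U^*$ and $c>0$ such that:

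- (H1) on $\mathcal U_\pm$ the eigenvalues of $\bar A$ are real;
- (H2) on $\mathcal U^*$ the eigenvalues of $\bar B$ have real part $\ge c|\xi|^2$;
- (H3) on $\mathcal U_\pm$ the eigenvalues of $i\bar A+\bar B$ have real part $\ge c|\xi|^2$.

Write $t=x_0$ and $y=(x_1,\dots,x_{d-1})$. Given a front $\psi(t,y)$, let $x=x_d-\psi$ and $z=x/\varepsilon$. Set $\nabla_j=\varepsilon\partial_j$ for $j<d$ and $\nabla_d=\partial_z$. We write $\nabla$ for all these derivatives, $\nabla_T=(\nabla_0,\dots,\nabla_{d-1})$ for the tangential ones, and $\nabla'=(\nabla_1,\dots,\nabla_d)$ for the spatial ones.

For $\sigma(t,y)=(\sigma_0,\dots,\sigma_{d-1})$ put $\nabla_j^\sigma=\nabla_j-\sigma_j\partial_z$ for $j<d$, $\nabla^\sigma_d=\partial_z$, and
$$\mathcal E(u,\sigma)=\sum_{j\ge0} A_j(u)\nabla^\sigma_ju-\sum_{j,k\ge1}\nabla^\sigma_j\big(B_{jk}(u)\nabla^\sigma_ku\big),\qquad \mathcal A_d(u,\sigma)=A_d(u)-\sum_{j<d}\sigma_jA_j(u).$$
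In the new variables (1.1) reads $\mathcal E(u,d\psi)=0$.

**Assumption 1.2.** $\mathcal C$ is a smooth submanifold of $\mathcal U_+\times\mathcal U_-\times\mathbb R^d$. For $q=(p_+,p_-,\sigma)\in\mathcal C$ the matrices $\mathcal A_d(p_\pm,\sigma)$ are invertible. There is a smooth family of nonconstant profiles $W(z,q)\in\mathcal U^*$ with $\mathcal E(W,\sigma)=0$ and $W\to p_\pm$ as $z\to\pm\infty$.

As in [GMWZ, Remark 1.12], the convergence is exponential, locally uniformly in $q$. By the stable manifold theorem the same then holds for all derivatives. Since $W_z$ solves a linear first order equation, $W_z(0,q)\ne0$, and we set
$$\ell(q)=W_z(0,q)/|W_z(0,q)|^2.$$
The dimension of $\mathcal C$ and the undercompressive index will play no role.

**Definition 1.3.** An *inviscid shock* on $[-T_0,T_0]$ consists of $\psi(t,y)$ and functions $u_\pm(t,y,x)\in\mathcal U_\pm$ on $\pm x\ge0$ such that
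$$\sum_{j<d}A_j(u_\pm)\partial_ju_\pm+\mathcal A_d(u_\pm,d\psi)\partial_xu_\pm=0,\qquad q(t,y):=(u_+,u_-,d\psi)|_{x=0}\in\mathcal C.$$
Following the convention of [GMWZ], $u_\pm$ and $d\psi$ are constant outside a compact set. For $x\geq 0$ we put $\mathbf q(t,y,x)=(u_+(t,y,x),u_-(t,y,-x),d\psi(t,y))$.

### 1.2. Viscous shocks

Linearize $\mathcal E(\cdot,\sigma)$ at $W(\cdot,q)$ and replace $\nabla_T$ by $(\mu+i\tau,i\eta)$, with $\mu\ge0$. For $U=(v,\partial_zv)$ this gives a system
$$\partial_zU=G(z,q,\zeta)U,\qquad \zeta=(\tau,\mu,\eta)=\rho\hat\zeta,\quad\rho=|\zeta|.\tag{1.2}$$
The limits $G_\pm(q,\zeta)$ at $z=\pm\infty$ make sense for all $q\in\mathcal U_+\times\mathcal U_-\times\mathbb R^d$. By (H2) and (H3), for $\zeta\ne0$ each has $N$ eigenvalues on either side of the imaginary axis. Hence the spaces $E_\pm$ of initial values of solutions bounded on $\pm z\ge0$ have dimension $N$.

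**Definition 1.4.** The Evans function is $D(q,\zeta)=|\det(E_+,E_-)|$, computed in orthonormal bases. The *uniform Evans condition* holds at $q$ if $D\neq0$ for $\zeta\ne0$ and $D\ge c\rho$ for small $\rho$.

Up to a constant factor, $D$ is the modulus of the standard Evans function of [GMWZ].

Reflecting $z\le0$ onto $z\ge0$ leads to $\mathbf G=\operatorname{diag}(G_+,-G_-)$. Suppose the matrices $\mathcal A_d(p_\pm,\sigma)$ are invertible. Then the only imaginary eigenvalue of $\mathbf G(q,0)$ is $0$, which is semisimple of multiplicity $2N$. So, for small $\zeta$, there is a smooth matrix $\Lambda(q,\zeta)$ with
$$\Lambda\mathbf G\Lambda^{-1}=\operatorname{diag}(H,P),\qquad H=\rho\check H(q,\hat\zeta,\rho),$$
where $P$ has no imaginary eigenvalue.

**Definition 1.5.** A *smooth symmetrizer* near $(q,\hat\zeta,0)$ is a smooth Hermitian matrix $\Sigma$ satisfying $\operatorname{Re}\Sigma\check H\ge c(\hat\mu+\rho)$ there, with $c>0$.

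A *$K$-family exists at $q$* if for each $\hat\zeta$ there are complementary projectors $\pi_\pm$ on $\mathbb C^{2N}$ with two properties. The rank of $\pi_-$ is the number of stable eigenvalues of $H$ for $\rho>0$. For every $K$, some smooth symmetrizer near $(q,\hat\zeta,0)$ satisfies
$$\Sigma(q,\hat\zeta,0)\ge K\pi_+^*\pi_+-\pi_-^*\pi_-.\tag{1.3}$$

These are the only properties of the $K$-families of [GMWZb, §3] that we use. Away from the front the symmetrizer hypothesis is understood as follows.

- (H4) At each value of $\mathbf q$, one of the following holds:
  - (i) the matrices $\mathcal A_d$ are invertible, and there is a smooth symmetrizer near $(\mathbf q,\hat\zeta,0)$ for every $\hat\zeta$;
  - (ii) for $u$ near the two states there is a Hermitian $S_0(u,\xi)\ge c$ with $|\partial_u^\alpha\partial_\xi^\beta S_0|\le C_{\alpha\beta}|\xi|^{-|\beta|}$ and $\operatorname{Re}S_0(i\bar A+\bar B)\ge c|\xi|^2$.

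**Theorem 1.6.** *Under Assumptions 1.1 and 1.2, let $(u_\pm,\psi)$ be a sufficiently smooth inviscid shock satisfying (H4). Suppose that at every $q(t,y)$ the uniform Evans condition holds and a $K$-family exists. Then for small $\varepsilon$ there are exact solutions of $\mathcal E(u^\varepsilon,d\psi^\varepsilon)=0$ on $\Omega=[-T_0,T_0]\times\mathbb R^d$ such that, on $\pm x\ge0$,*
$$u^\varepsilon=u_\pm(t,y,x)+W\big(x/\varepsilon,q(t,y)\big)-u_\pm(t,y,0)+w^\varepsilon,$$
*with*
$$\|w^\varepsilon\|_{L^2(\Omega)}+\|\psi^\varepsilon-\psi\|_{W^{1,\infty}}\le C\varepsilon,\qquad\|w^\varepsilon\|_{L^\infty(\Omega)}\le C\varepsilon^{3/4}.$$
*In particular $u^\varepsilon\to u_\pm$ in $L^2_{loc}$, and locally uniformly in $x\ne0$.*

*If (H4) is omitted, the same holds on a strip $\Omega=\{|t|\le T_0,\ |x|\le\delta_0\}$, with $\delta_0>0$ independent of $\varepsilon$.*

**Remark 1.7.** 1. The statement in [GMWZ] mentions symmetrizers only near the traces $q(t,y)$. Its proof needs them away from the front too: it invokes energy estimates on whole half-spaces, while (H1)–(H3) allow Jordan blocks. Condition (H4) makes this tacit requirement explicit. Without it we claim only the result in the strip.

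2. Case (i) holds wherever $K$-families exist. Case (ii) holds for symmetric dissipative systems, with $S_0$ independent of $\xi$. It also holds when $\bar A$ is semisimple with constant multiplicities. Indeed, for small $\xi$ the matrix $i\bar A+\bar B$ then splits smoothly into blocks $i\lambda_j(\xi)I+|\xi|^2B_j$, and Lyapunov's theorem applies to $B_j$ by (H3). For other $\xi$ it applies to $|\xi|^{-2}(i\bar A+\bar B)$.

3. The number of derivatives of $(u_\pm,\psi)$ that we use depends only on $d$. For functions built from the shock, "smooth" is meant in this sense.

### 1.3. Overview and earlier work

Three observations shorten the proof.

First, adding the front as an unknown divides the Evans determinant exactly by $\rho$. The standard Evans condition therefore gives the boundary inequality for a symmetrizer at once (Section 2).

Second, we estimate the source in the dual of an $H^1$ norm that includes the trace on the front. By Hardy's inequality, terms concentrated in the layer are bounded between these norms. This lets us freeze the layer at one point of $\mathcal C$, and obtain conormal estimates by direct commutation (Section 4).

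Third, in this dual norm the error of the leading order approximation is already $O(\varepsilon)$. That is small enough for a contraction (Sections 3 and 5).

Several ingredients are borrowed. The unknown viscous front with a phase condition comes from [GW] and [GMWZa]. The latter also introduced low frequency correctors like our $R$, and used the good unknown of [Al] at nonzero frequencies. The symmetrizer method is that of [Kr] and [MZ1], and the convergence of stable subspaces in Proposition 2.3 is the argument of [MZ2]. Conormal estimates for viscous layers are used in [Gu] and [MZ1], and the latter also closes a boundary layer problem from a low order approximation. For conservative systems the translational zero of $D$ is analyzed in [ZS] and removed by flux variables in [BHLZ].

Recent relative entropy results such as [CCVW] concern planar shocks of particular equations. We know of no proof in the present generality other than that of [GMWZ].

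### 1.4. Standard tools

**(T1) Conjugation** [MZ1, Lemma 2.6]. For $(q,\zeta)$ near a given $(\underline q,0)$ with $q,\underline q\in\mathcal C$, there are smooth invertible matrices $Y_\pm(z,q,\zeta)$ on $\pm z\ge0$ with $\partial_zY_\pm=GY_\pm-Y_\pm G_\pm$. Both $Y_\pm-I$ and $Y_\pm^{-1}-I$ decay exponentially in $z$, with all derivatives.

**(T2) Parabolic estimate** (see [AV]). Let $\mathcal L$ be a second order system on $\mathbb R^{1+d}$, uniformly parabolic in the sense of Petrovskii, with coefficients bounded in $C^1$. Use $L^2$ norms with weight $e^{-\mu t}$. Let $\|v\|_2$ control $v$, its first derivatives and its second spatial derivatives, and call the resulting space $H^{2,1}$. For $\mu\ge\mu_1$, the map $\mathcal L:H^{2,1}\to L^2$ is invertible. Hence $\|v\|_2\le C(\|\mathcal Lv\|+\|v\|)$ for $0\le\mu\le\mu_1$. The number $\mu_1$, the norm of the inverse and $C$ depend only on the bounds for $\mathcal L$.

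**(T3) Fredholm property** [Pa]. If $G(z)$ has limits at $\pm\infty$ without imaginary eigenvalues, then $\partial_z-G:H^1(\mathbb R)\to L^2(\mathbb R)$ is Fredholm.

**(T4) Pseudodifferential calculus** [Hö, §§18.5–18.6]. Let $\gamma\ge1$. A matrix symbol has order $k$ if $|\partial_X^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}(\gamma+|\xi|)^{k-|\beta|}$. Operators of order $0$ are bounded on $L^2$, and those of order $-1$ have norm $O(1/\gamma)$. Products and adjoints are computed on symbols modulo one order less. If $a$ has order $1$ and $\operatorname{Re}a\ge0$, then $\operatorname{Re}\operatorname{Op}(a)\ge-C$ (the sharp Gårding inequality). If $a,b$ are functions of $(X,\varepsilon\xi)$, bounded with all derivatives, then $\operatorname{Op}(a)\operatorname{Op}(b)-\operatorname{Op}(ab)=O(\varepsilon)$.

## 2. Low frequency analysis of the Evans function

We work near $(\underline q,0)$, with $\underline q\in\mathcal C$. For $\rho>0$ let $\mathbb E\subset\mathbb C^{4N}$ be the stable subspace of $\mathbf G$, of dimension $2N$. Put $JV=Y_+(0)V_+-Y_-(0)V_-$. Since $Y_\pm$ and their inverses are bounded,
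$$D\approx|\det (J|_{\mathbb E})|,\tag{2.1}$$
meaning that each side is at most a constant times the other.

The function $U^*=(W_z,W_{zz})$ solves (1.2) at $\zeta=0$ and decays at both ends. Thus, at $\zeta=0$, $U^*=Y_\pm e^{zG_\pm}V^*_\pm$, where $V^*$ lies in the spectral subspace of $\mathbf G$ for the stable eigenvalues of $P$. Applying the projector onto that subspace extends $V^*$ smoothly to small $\zeta$, with $V^*\in\mathbb E$. Define
$$R_\pm=Y_\pm e^{zG_\pm}V_\pm^*-U^*=\rho\check R_\pm .$$
As $R$ vanishes at $\zeta=0$, the function $\check R$ is smooth in $(q,\hat\zeta,\rho)$ up to $\rho=0$. It decays exponentially in $z$.

For $(V,\phi)\in\mathbb C^{4N}\times\mathbb C$ set
$$\Gamma(V,\phi)=(U_+-U_-,\ \ell\cdot U_+),\qquad U_\pm=Y_\pm(0)V_\pm-\phi\check R_\pm(0),\tag{2.2}$$
where $\ell$ acts on the first $N$ components. The matrix $\Gamma$ is smooth up to $\rho=0$.

**Lemma 2.1.** *For small $\rho>0$, $\ |\det(\Gamma|_{\mathbb E\times\mathbb C})|=\rho^{-1}|\det (J|_{\mathbb E})|$.*

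*Proof.* The substitution $V'=V-\rho^{-1}\phi V^*$ has determinant one on $\mathbb E\times\mathbb C$. It gives $U_\pm=Y_\pm(0)V'_\pm+\rho^{-1}\phi U^*(0)$. Hence
$$\Gamma=\big(JV',\ \ell\cdot Y_+(0)V'_++\rho^{-1}\phi\big),$$
which is block triangular. ∎

**Remark 2.2.** With the phase condition of [GMWZ], the last diagonal entry becomes $\rho^{-1}(|W_z(0)|^2+\mu+i\tau+|\eta|^2)$. So the modified Evans function of that paper is comparable to $D/\rho$ for small $\rho$, with no transversality or continuity hypothesis. We shall not need this.

**Proposition 2.3.** *Suppose that at $\underline q$ the uniform Evans condition holds and a $K$-family exists. There are a neighborhood $\mathcal O$ of $\underline q$ in $\mathbb R^{2N+d}$, a number $\rho_1\in(0,1]$, and a smooth Hermitian matrix $S(q,\hat\zeta,\rho)=\operatorname{diag}(\Sigma,S_P)$ such that, for all $\hat\zeta$ and $0\le\rho\le\rho_1$,*
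$$\operatorname{Re}\Sigma\check H\ge c(\hat\mu+\rho),\qquad\operatorname{Re}S_PP\ge c,\tag{2.3}$$
$$(S\Lambda V,\Lambda V)+C|\Gamma(V,\phi)|^2\ge c(|V|^2+|\phi|^2).\tag{2.4}$$
*Here $S,\Lambda,\check H,P$ are evaluated at any point of $\mathcal O$, and $\Gamma$ at any point of $\mathcal O\cap\mathcal C$. Moreover $D(q,\zeta)\ne0$ for $q\in\mathcal O\cap\mathcal C$ and $\zeta\ne0$.*

*Proof.* **1.** Fix $\hat\zeta$. Lyapunov's theorem, applied on the stable and unstable subspaces of $P(\underline q,0)$, gives matrices $S_P$ satisfying (2.3) and the analogue of (1.3). Combining them with the $K$-family, we get complementary projectors $\pi_\pm$ of rank $2N$ on $\mathbb C^{4N}$. For each $K$ we also get a matrix $S_K$ that satisfies (2.3) near $(\underline q,\hat\zeta,0)$ and (1.3) at that point.

**2.** By (2.3), $(S_K\Lambda V,\Lambda V)$ is nondecreasing along solutions of $\partial_zV=\mathbf GV$. It is therefore nonpositive on $\mathbb E$.

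Let $\rho\to0$ with $\underline q,\hat\zeta$ fixed. Any limit $V'$ of vectors in $\Lambda\mathbb E$ satisfies $K|\pi_+V'|^2\le|\pi_-V'|^2$ for all $K$, so $\pi_+V'=0$. The dimensions agree, so $\Lambda\mathbb E\to\ker\pi_+$.

By (2.1), Lemma 2.1 and $D\ge c\rho$, the determinant of $\Gamma$ on $\mathbb E\times\mathbb C$ stays away from zero. Thus at $\rho=0$ the map $\Gamma$ is injective on $\Lambda^{-1}\ker\pi_+\times\mathbb C$. Equivalently,
$$|\Lambda V|^2+|\phi|^2\le C\big(|\pi_+\Lambda V|^2+|\Gamma(V,\phi)|^2\big).$$
For large $K$ this gives (2.4) for $S_K$ at $(\underline q,\hat\zeta,0)$, and hence nearby. Conditions (2.3) and (2.4) are convex in $S$, so a partition of unity in $\hat\zeta$ yields $S$.

**3.** Since $(S\Lambda V,\Lambda V)\le0$ on $\mathbb E$, (2.4) and Lemma 2.1 show that $D(q,\zeta)\ne0$ for $0<\rho\le\rho_1$. For large $\rho$ this follows from (T2), uniformly in $q$. On the remaining compact range it follows by continuity, after shrinking $\mathcal O$. ∎

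## 3. Approximate viscous shocks

### 3.1. Extension of the data

It is convenient to have coefficients defined for all $t\in\mathbb R$. Extend $u_\pm$ and $\sigma:=d\psi$ slightly beyond $\pm T_0$. Project the resulting $q$ onto $\mathcal C$, and correct $\sigma$ and $u_\pm$ accordingly, using a cutoff in $x$ for $u_\pm$. Then compose with a function of $t$ that is the identity on $[-T_0,T_0]$, takes values in a slightly larger interval, and is constant for large $\pm t$.

The conclusions of Proposition 2.3 and condition (H4) are open conditions, so they hold on the compact ranges of the new $q$ and $\mathbf q$. Outside $\Omega$ the inviscid equations may fail, and $\sigma$ need not be a gradient.

For the last assertion of Theorem 1.6, compose in the same way with a function of $x$ that is the identity on $[-\delta_0,\delta_0]$ and is bounded by $2\delta_0$. For small $\delta_0$, (2.3) shows that (H4)(i) then holds everywhere. From here on the two cases are treated together. In both, $\partial_xu_\pm=0$ for $|x|\geq X$, for some $X$.

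### 3.2. The leading order approximation

Let $\beta_\pm(z)$ be smooth, equal to $0$ for $\pm z\le1$ and to $1$ for $\pm z\ge2$. Put
$$u^a=W(z,q(t,y))+\sum_\pm\beta_\pm(z)\big(u_\pm(t,y,\varepsilon z)-u_\pm(t,y,0)\big),\qquad r=\mathcal E(u^a,\sigma).$$
The function $u^a$ is smooth across $z=0$. For small $\varepsilon$ it takes values in a fixed compact subset of $\mathcal U^*$. With $\ell=\ell(q(t,y))$ we have $\ell\cdot\partial_zu^a|_{z=0}=1$.

Let $Lw+M\varphi$ be the linear part of $\mathcal E(u^a+w,\sigma+\nabla_T\varphi)$, where $\varphi=\varphi(t,y)$. The chain rule gives
$$\mathcal E\big(u(\cdot,z+\varphi),\sigma+\nabla_T\varphi\big)=\mathcal E(u,\sigma)(\cdot,z+\varphi).$$
Differentiating in $\varphi$ yields
$$L(\varphi\,\partial_zu^a)+M\varphi=\varphi\,\partial_zr.\tag{3.1}$$

We use the commuting vector fields $Z_j=\partial_j$ for $j<d$ and $Z_d=(\tanh x)\partial_x$, and the weights
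$$h=\langle z\rangle^{-2},\qquad m=h+\varepsilon\mathbf 1_{|x|\le X}.$$
For a coefficient $c$, the notation $c=O(g)$ means $|Z^\alpha\nabla^\beta c|\le C_{\alpha\beta}\,g$, uniformly in $\varepsilon$. Thus $u^a=O(1)$, $\nabla u^a=O(h+\varepsilon)$ and $\partial_zu^a=O(m)$. It follows that
$$L=\sum_{j\ge0}a_j\nabla_j-\sum_{j,k\ge1}b_{jk}\nabla_j\nabla_k+c,\qquad a,b=O(1),\quad\nabla a,\nabla b,c=O(h+\varepsilon).\tag{3.2}$$
Also, $M\varphi$ is a combination of $\nabla_T\varphi$ and $\nabla_T^2\varphi$ with coefficients $O(m)$.

**Lemma 3.1.** *Let $\Phi$ be $r$, or a coefficient of $L$ or $M$, or a smooth function of these. Let $\Phi_\pm$ be the same expression computed from $(u_\pm,\sigma)$. Let $\Phi^{\rm pl}(z,q)$ be the one computed from the planar profile with constant parameter $q$. Then on $\pm z\ge0$, with $q=q(t,y)$,*
$$\Phi=\Phi_\pm+\Phi^{\rm pl}(z,q)-\Phi^{\rm pl}(\pm\infty,q)+O(\varepsilon h).\tag{3.3}$$
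*Moreover $\partial_zr=O(\varepsilon m)$, and on $\Omega$ the residual $r$ agrees with a function $r_0=O(\varepsilon m)$ of compact support in $(t,y)$.*

*Proof.* Regard $x,z,\varepsilon$ as independent variables. Then $\Phi-\Phi_\pm$ is smooth and decays exponentially in $z$, with all derivatives. At $x=\varepsilon=0$ it equals $\Phi^{\rm pl}(z,q)-\Phi^{\rm pl}(\pm\infty,q)$. Taylor's formula with $x=\varepsilon z$ gives (3.3).

For $\Phi=r$ the planar term vanishes, so
$$r=\sum\beta_\pm\mathcal E(u_\pm,\sigma)+O(\varepsilon h).$$
All these terms vanish for large $|y|$. Now $\mathcal E(u_\pm,\sigma)$ is $\varepsilon$ times a smooth function of $(t,y,x,\varepsilon)$ that is independent of $x$ for $|x|\ge X$. This gives the bound on $\partial_zr$. On $\Omega$, the inviscid equations make it $\varepsilon^2$ times a smooth function of compact support. Extending that function and cutting off in $t$ gives $r_0$. ∎

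## 4. Linear estimates

### 4.1. Norms and the main estimate

In the variables $(t/\varepsilon,y/\varepsilon,z)$, (T2) applies uniformly to $L$ and to the frozen operators used below. Fix the corresponding $\mu_1$. Let $\gamma\ge1$ and $\mu=\varepsilon\gamma\le\mu_1$, so that taking $\gamma$ large forces $\varepsilon$ to be small. Constants in $\lesssim$ are independent of $\varepsilon$ and $\gamma$.

Let $\|\cdot\|$ and $|\cdot|$ be the $L^2$ norms for $e^{-2\gamma t}dt\,dy\,dz$ and $e^{-2\gamma t}dt\,dy$. A function $a(\zeta)$ acts as the multiplier $e^{\gamma t}a(-i\varepsilon\partial_t,\mu,-i\varepsilon\partial_y)e^{-\gamma t}$. Symbols depending on $(t,y)$ are quantized in the same way. The *spectrum* of a function is its support in $\zeta$. We write $\Pi$ for the sharp cutoff to $|(\tau,\eta)|\le1$.

For $g$ of class $H^1$ on each side of $z=0$, with jumps allowed, put
$$\|g\|_1=\sqrt\mu\,\|g\|+\|\nabla g\|+|g(0+)|+|g(0-)|.$$
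Sources and solutions are measured by
$$\|f\|_*=\|f\|+\sup_{\|g\|_1\le1}|(f,g)|,\qquad\mathcal N(w,\varphi)=\|w\|_1+\|\nabla'^2w\|+|\nabla_T\varphi|.$$

Let $\omega=\sqrt\mu+\langle z\rangle^{-1}$. Hardy's inequality gives
$$\|\omega g\|\lesssim\|g\|_1,\qquad\text{hence}\qquad\|f\|_*\lesssim\|f/\omega\|.\tag{4.1}$$
Consequently, a family $A(z)$ of tangential operators is bounded for both $\|\cdot\|_1$ and $\|\cdot\|_*$ if $A(z)$ has norm $\lesssim1$ and $[\nabla,A](z)$ has norm $\lesssim\omega(z)$. This covers all the operators of order zero used below.

Since $\mu|\varphi|\le|\nabla_T\varphi|$, we have
$$\varepsilon\mu^{-1/2}\|w\|_2+\varepsilon|\varphi|\lesssim\gamma^{-1}\mathcal N(w,\varphi).\tag{4.2}$$
Finally $h+\varepsilon\lesssim\omega^2$, and for each fixed $\delta>0$
$$\|m/\omega\|_{L^2(dz)}\lesssim1,\qquad\|(m-h)/\omega\|_{L^2(dz)}+\|\mathbf 1_{|x|\ge\delta}\,m/\omega\|_{L^2(dz)}\lesssim\gamma^{-1/2}.\tag{4.3}$$

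**Theorem 4.1.** *There is $\gamma_0$ such that, for $\gamma_0\le\gamma\le\mu_1/\varepsilon$, all $w\in H^{2,1}$ and $\varphi=\Pi\varphi\in L^2$ satisfy*
$$\mathcal N(w,\varphi)\lesssim\|Lw+M\varphi\|_*+|\Pi(\ell\cdot w(0))|.$$

The proof uses one lemma for frequencies away from zero and one for frequencies near zero.

### 4.2. Medium and high frequencies

**Lemma 4.2.** *Let $\chi_0(\zeta)$ be smooth, compactly supported and equal to $1$ near $0$. For small $\varepsilon$,*
$$\|v\|_2\lesssim\|Lv\|+\|\chi_0v\|.$$

*Proof.* **1.** First replace $L$ by a frozen operator $\underline L$. This means the linearization at a planar profile with parameter in the range of $q$, or at a constant value of $(u_\pm,\sigma)$. By (T2), $\|v\|_2\lesssim\|\underline Lv\|+\|v\|$. The part of $\|v\|$ with large $|\zeta|$ is absorbed on the left, and the part with small $|\zeta|$ is bounded by $\|\chi_0v\|$.

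For $\zeta$ in the remaining compact set, $\underline L(\zeta):H^2(\mathbb R)\to L^2(\mathbb R)$ is Fredholm by (T3). It is injective, because $D\ne0$ for profiles and by (H3) for constant states. It depends continuously in norm on $\zeta$ and on the frozen parameters, so it is uniformly bounded below. Plancherel's theorem gives the estimate for $\underline L$, uniformly.

**2.** Take a partition $\sum\kappa_n^2=1$ adapted to cubes of side $\sqrt\varepsilon$ in $(t,y,x)$. By (3.3), on each cube the coefficients of $L$ are within $C\sqrt\varepsilon$ of those of a frozen operator. We use a profile if the cube meets $|x|\le\sqrt\varepsilon$, and a constant state otherwise. Hence the estimate holds for each $\kappa_nv$.

In the scaled variables, $(\kappa_n)$ is an $\ell^2$-valued function whose derivatives are of size at most $C\sqrt\varepsilon$, and $\chi_0$ is convolution with a Schwartz kernel. Therefore
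$$\sum_n\big(\|[L,\kappa_n]v\|^2+\|[\chi_0,\kappa_n]v\|^2\big)\lesssim\varepsilon\|v\|_2^2 .$$
Summing over $n$ finishes the proof. ∎

### 4.3. Low frequencies

Take $\mathcal O$ and $\rho_1$ as in Proposition 2.3. Let $\varrho(\rho)\le\rho_1$ be smooth and nondecreasing, equal to $\rho$ for $\rho\le\rho_1/2$, and constant for large $\rho$. We extend all the low frequency symbols to every $\zeta$ by replacing $\rho$ with $\varrho$.

**Lemma 4.3.** *Let $\mathbf q^\flat(t,y,x)$ have bounded derivatives and take values in a compact subset of $\mathcal O$. Evaluate $\Gamma$ at a fixed point of $\mathcal O\cap\mathcal C$. If $\gamma$ is large, and $V$ (defined on $z\geq0$) and $\phi$ have spectrum in $\rho\le\rho_1/2$, then*
$$\|V\|_1+|\phi|\lesssim\|\partial_zV-\operatorname{Op}(\mathbf G(\mathbf q^\flat,\zeta))V\|_*+|\Gamma(V(0),\phi)|.$$
*When $V(0)=0$ and $\phi=0$, only (2.3) is needed.*

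*Proof.* Let $F=\partial_zV-\operatorname{Op}(\mathbf G)V$ and $V'=(V'_H,V'_P)=\operatorname{Op}(\Lambda)V$. By the last statement of (T4), $\operatorname{Op}(\Lambda)$ is invertible and
$$\partial_zV'=\operatorname{Op}(\operatorname{diag}(H,P))V'+F',\qquad\|F'\|_*\lesssim\|F\|_*+\gamma^{-1}\|V\|_1.\tag{4.4}$$

In the sense of (T4), the symbols $S,\Lambda,P,\Gamma,\check H,\varrho$ have order $0$, while $H/\varepsilon$ and $\varrho/\varepsilon$ have order $1$. By (2.3),
$$\operatorname{Re}\Sigma H\ge c\varrho(\hat\mu+\varrho)\ge c'(\mu+\varrho^2).$$

Let $\mathbf S=\operatorname{Re}\operatorname{Op}(S)$, and integrate $\partial_z(\mathbf SV',V')$ over $z\ge0$, noting that $\partial_z\mathbf S=O(\varepsilon)$. Apply the sharp Gårding inequality to $\varepsilon^{-1}(\Sigma H-c'\mu-c'\varrho^2)$, to $\gamma(S_PP-c)$, and to $\gamma$ times the inequality (2.4). With
$$I=\sqrt\mu\|V'\|+\|\varrho V'\|+\|V'_P\|+|V(0)|+|\phi|,$$
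the result is
$$I^2\lesssim|\Gamma(V(0),\phi)|^2+\|F'\|_*\|V\|_1+\varepsilon\|V\|^2 .$$

By the condition on the spectrum, $\|\nabla_TV\|\lesssim\|\varrho V\|\lesssim\|\varrho V'\|+\varepsilon\|V\|$. By (4.4) and $H=\check H\varrho$, we have $\|\partial_zV\|\lesssim I+\|F'\|$. Hence $\|V\|_1\lesssim I+\|F'\|$. Since $\varepsilon\|V\|^2\le\gamma^{-1}\|V\|_1^2$, the lemma follows for large $\gamma$. ∎

### 4.4. Proof of Theorem 4.1

Put
$$\mathcal R=\|Lw+M\varphi\|_*+|\Pi(\ell\cdot w(0))|+\gamma^{-1/2}\mathcal N(w,\varphi).$$
It suffices to prove $\mathcal N(w,\varphi)\lesssim\mathcal R$.

**1. Localization.** Let $\chi(\zeta)$ be a cutoff equal to $1$ near $0$ and supported in $\rho\le\rho_1/2$. Let $\kappa(t,y,x)$ be a cutoff with bounded derivatives, independent of $x$ near $x=0$. For $\Theta=1-\chi$ or $\Theta=\chi\kappa$, set
$$\tilde w=\Theta w,\qquad\tilde\varphi=\Theta|_{x=0}\,\varphi .$$
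Then $\tilde\varphi=\Pi\tilde\varphi$. Commuting $\Theta$ with $L$, $M$ or $\ell$ gains a factor $\varepsilon$. The function $\kappa-\kappa|_{x=0}$ vanishes near $x=0$, and $\chi=\chi\Pi$. So (4.1)–(4.3) give
$$\|L\tilde w+M\tilde\varphi\|_*+|\Pi(\ell\cdot\tilde w(0))|\lesssim\mathcal R.\tag{4.5}$$
We shall show that $\mathcal N(\tilde w,\tilde\varphi)\lesssim\mathcal R$ for each member of a finite partition of unity made of such $\Theta$.

The multiplier $\chi$ spreads supports in $(t,y)$, but this is harmless. If $\kappa_1=1$ on $\operatorname{supp}\kappa$, and $a(\zeta)$ is smooth with compact support, then $(1-\kappa_1)a\kappa=[a,\kappa_1]\kappa=O(\varepsilon)$. By (4.2), the contribution of these *tails* is $\lesssim\mathcal R$.

**2. The piece $\Theta=1-\chi$.** Let $v=\tilde w-\tilde\varphi\,\partial_zu^a$. By (3.1), Lemma 3.1 and (4.5), $\|Lv\|\lesssim\mathcal R$. Choose $\chi_0$ with $\chi_0(1-\chi)=0$. Then
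$$\|\chi_0v\|=\|[\chi_0,\partial_zu^a]\tilde\varphi\|\lesssim\varepsilon|\varphi|,$$
and Lemma 4.2 gives $\|v\|_2\lesssim\mathcal R$. Since $\tilde\varphi=\Pi(\ell\cdot\tilde w(0))-\Pi(\ell\cdot v(0))$, we get $|\tilde\varphi|\lesssim\mathcal R$. The spectrum of $\tilde\varphi$ is bounded, so $\|\tilde w\|_2+|\nabla_T\tilde\varphi|\lesssim\mathcal R$.

**3. Low frequencies near the front.** Fix $\underline q$ in the range of $q$. Underlined operators are those of the planar profile $W(\cdot,\underline q)$. We also evaluate $Y_\pm$, $R_\pm$ and $\Gamma$ at $\underline q$, so that they are Fourier multipliers.

Define $\mathbf q^\flat$ by composing $\mathbf q$ with a fixed smooth map into a compact subset of $\mathcal O$ that is the identity near $\underline q$. Let $\kappa$ be supported in
$$\mathcal P=\{|q(t,y)-\underline q|<\delta,\ |x|<\delta\},$$
with $\delta$ so small that $\mathbf q^\flat=\mathbf q$ there. The constant in Lemma 4.3 does not depend on $\delta$.

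On $\pm z\ge0$, dropping the subscripts on $Y$ and $R$, put
$$U=(\tilde w,\partial_z\tilde w),\qquad\phi=\rho\tilde\varphi,\qquad V=Y^{-1}(U+\check R\phi).$$
The spectrum is bounded, so
$$\mathcal N(\tilde w,\tilde\varphi)\approx\|U\|_1+|\phi|\approx\|V\|_1+|\phi|.$$
By (2.2), $\Gamma(V(0),\phi)=(0,\ell(\underline q)\cdot\tilde w(0))$.

Now write $\partial_z-G$ for the first order form of $L$, and put $\mathcal M=(0,b_{dd}^{-1}M)$. Then
$$(\partial_z-G)U-\mathcal M\tilde\varphi=F:=\big(0,-b_{dd}^{-1}(L\tilde w+M\tilde\varphi)\big).$$
For the planar profile, (3.1) reads $\underline{\mathcal M}\tilde\varphi=(\partial_z-\underline G)U^*\tilde\varphi$. This equals $-(\partial_z-\underline G)R\tilde\varphi$, because $U^*+R$ solves (1.2). Hence
$$Y(\partial_z-\underline G_\pm)V=F+(G-\underline G)U+(\mathcal M-\underline{\mathcal M})\tilde\varphi .$$
Let $G^\flat_\pm=\operatorname{Op}(G_\pm(\mathbf q^\flat(t,y,|x|),\zeta))$ and $\Delta=G^\flat_\pm-\underline G_\pm$. The last equation becomes
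$$(\partial_z-G^\flat_\pm)V=Y^{-1}\big[F+(G-\underline G-\Delta)U+(\mathcal M-\underline{\mathcal M})\tilde\varphi\big]+(Y^{-1}-I)\Delta U+\Delta(U-V).\tag{4.6}$$

By (3.3) and (T1), the terms on the right have the following sizes.

- On $\mathcal P$, the coefficients of $G-\underline G-\Delta$ are bounded by $C(\delta h+\varepsilon)$.
- Where $|q-\underline q|<\delta$, those of $\mathcal M-\underline{\mathcal M}$ are bounded by $C((\delta+\varepsilon)h+m-h)$. They multiply $\nabla_T\tilde\varphi$ and $\nabla_T^2\tilde\varphi$, whose norms are $\lesssim|\phi|$.
- Where $|q-\underline q|<\delta$, those of $\Delta$ are bounded by $C(\delta+\varepsilon|z|)$. In the last two terms of (4.6), $\Delta$ comes with a multiplier that decays exponentially in $z$, since $U-V=(I-Y^{-1})U-Y^{-1}\check R\phi$.

Outside these sets only tails occur. Also $|\ell-\ell(\underline q)|\le C\delta$ on $\mathcal P$. We apply Lemma 4.3 to $(V(z),V(-z))$ and use (4.1), (4.3) and (4.5). This gives
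$$\|V\|_1+|\phi|\le C(\delta+\gamma^{-1/2})(\|V\|_1+|\phi|)+C'\mathcal R,$$
where only $C'$ depends on $\delta$ and the cutoffs. Fixing $\delta$ small proves the claim for this piece.

**4. Low frequencies away from the front.** Let $\kappa$ vanish near $x=0$, and let $\mathbf q(t,y,|x|)$ stay close to one value on its support. Then $\tilde\varphi=0$, and $\tilde w$ vanishes near $z=0$. Define $\mathbf q^\flat$ as before. By (3.3), up to an error $\lesssim\mathcal R$ in (4.5), we may replace the coefficients of $L$ by those of the constant-state linearization, evaluated at $\mathbf q^\flat$.

In case (H4)(i), Lyapunov's theorem for $P$ and a partition of unity in $\hat\zeta$ give (2.3). Lemma 4.3 then applies with $V=U$ and $\phi=0$.

In case (H4)(ii), treat the two sides separately. Let $\xi$ be the symbol of $-i\nabla'$, and let $\xi^\sigma$ be that of $-i(\nabla^\sigma_1,\dots,\nabla_d^\sigma)$. Then
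$$A_0^{-1}L=\nabla_0-\sigma_0\partial_z+\operatorname{Op}\big((i\bar A+\bar B)(u,\xi^\sigma)\big).$$
Cut $S_0(u,\xi^\sigma)$ off in $|\xi|\le\varepsilon$, quantize it in the space variables, take the real part, and add a large multiple of $(1-\Delta_{y,x})^{-1/2}$. This gives a self-adjoint operator $\mathbf S_0(t)\ge c>0$ of order zero.

For small $c$, the symbol $\varepsilon^{-1}\langle\xi\rangle^{-2}\big(S_0(i\bar A+\bar B)-c|\xi|^2\big)$, with the same cutoff, has nonnegative real part and order one in $\xi/\varepsilon$. Apply the sharp Gårding inequality to it, with parameter $1$ and test function $\operatorname{Op}(\langle\xi\rangle)\tilde w$. The scalar term $\sigma_0\partial_z$ and the derivative $\varepsilon\partial_t\mathbf S_0$ contribute $O(\varepsilon)\|\tilde w\|^2$. For large $\gamma$ we obtain
$$\mu\|\tilde w\|^2+\|\nabla'\tilde w\|^2\lesssim|(A_0^{-1}L\tilde w,\mathbf S_0\tilde w)|\lesssim\mathcal R\|\tilde w\|_1 .$$

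Next pair $A_0^{-1}L\tilde w$ with $\nabla_0\tilde w$, and integrate the term containing $\partial_z^2$ by parts. Since $\|\nabla_T\nabla'\tilde w\|\lesssim\|\nabla'\tilde w\|$, this gives $\|\nabla_0\tilde w\|\lesssim\mathcal R+\|\nabla'\tilde w\|$. The equation gives the same bound for $\partial_z^2\tilde w$. Thus $\mathcal N(\tilde w,0)\lesssim\mathcal R$.

**5. Conclusion.** Cover the compact range of $q$ by finitely many of the balls from Step 3. Use cutoffs $\kappa_0(x)k_i(q(t,y))$, where $\sum k_i=1$ on that range, and $\kappa_0$ has small support and equals $1$ near $0$. Split $1-\kappa_0$ by a finite partition of unity on the range of $\mathbf q$, as in Step 4. Choose $\chi$ for the smallest of the numbers $\rho_1$ that occur. Adding the pieces gives $\mathcal N(w,\varphi)\lesssim\mathcal R$. ∎

### 4.5. Solvability and conormal estimates

Put
$$\|f\|_{*,s}=\sum_{|\alpha|\le s}\|Z^\alpha f\|_*,\qquad\mathcal N_s(w,\varphi)=\sum_{|\alpha|\le s}\mathcal N(Z^\alpha w,Z^\alpha\varphi).$$

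**Proposition 4.4.** *Given $s$, fix $\gamma$ large enough. For small $\varepsilon$ there is a linear map $f\mapsto(w,\varphi)$, preserving real functions, such that*
$$Lw+M\varphi=f,\qquad\varphi=\Pi\varphi,\qquad\mathcal N_s(w,\varphi)\lesssim\|f\|_{*,s}.$$

*Proof.* **1. Existence.** For $v\in H^{2,1}$ put $\varphi=-\Pi(\ell\cdot v(0))$ and $w=v+\varphi\,\partial_zu^a$. Then $\Pi(\ell\cdot w(0))=0$, and by (3.1)
$$\tilde Lv:=Lw+M\varphi=Lv+\varphi\,\partial_zr.$$
Theorem 4.1 gives $\|v\|_2\le C_\varepsilon\|\tilde Lv\|$, uniformly for $\gamma_0\le\gamma\le\mu_1/\varepsilon$. The operator $e^{-\gamma t}\tilde Le^{\gamma t}$ is affine in $\gamma$. At $\gamma=\mu_1/\varepsilon$ it is invertible, by (T2) and $\partial_zr=O(\varepsilon m)$. By the method of continuity it is invertible on the whole interval.

Take $v=\tilde L^{-1}f$. The conjugates of $\tilde L$ by the flows of the $Z_j$ depend smoothly on the flow parameters, as operators from $H^{2,1}$ to $L^2$. Difference quotients therefore show that $Z^\alpha v\in H^{2,1}$ for $|\alpha|\le s$.

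**2. Commutators.** We claim that every operator $\mathcal K$ of the form (3.2) satisfies
$$\|\mathcal Kw\|_*\lesssim\|Lw\|_*+\mathcal N(w,0)+\gamma^{-1}\sum_j\|Z_jw\|_1.\tag{4.7}$$
The zero order term is bounded by (4.1), since $h+\varepsilon\lesssim\omega^2$. The second order terms are bounded by one integration by parts, using $|\nabla'w(0)|\lesssim\mathcal N(w,0)$. For $j<d$ we have $\nabla_j=\varepsilon Z_j$, and for all $j$
$$\|\varepsilon Z_jw\|_*\lesssim\gamma^{-1}\|Z_jw\|_1 .$$

It remains to treat $\partial_zw$, which we split smoothly among three regions. On $|z|\le 2z_0$ the weight $\omega$ is bounded below, so (4.1) suffices. On $|x|\ge\delta/2$ we have $\partial_z=\varepsilon(\coth x)Z_d$. On $z_0\le|z|\le\delta/\varepsilon$, with $z_0$ large and $\delta$ small, the coefficient $a_d=\mathcal A_d(u_\pm,\sigma)+O(h+\varepsilon)$ is uniformly invertible. There $\partial_zw$ equals $a_d^{-1}Lw$ plus terms already estimated. This proves (4.7).

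**3. Induction.** The form (3.2) and the form of $M$ are preserved by commutation with the $Z_j$. Hence
$$LZ^\alpha w+MZ^\alpha\varphi=Z^\alpha f+\sum_{|\beta|<|\alpha|}\big(\mathcal K_\beta Z^\beta w+M_\beta Z^\beta\varphi\big).$$
By (4.3), $M$ and the $M_\beta$ satisfy $\|M\varphi\|_*\lesssim|\nabla_T\varphi|$. Also $\Pi(\ell\cdot Z^\alpha w(0))$ involves only traces of $Z^\beta w$ with $|\beta|<|\alpha|$.

Let $n_k=\mathcal N_k(w,\varphi)+\sum_{|\alpha|\le k}\|LZ^\alpha w\|_*$ and $n_{-1}=0$. Theorem 4.1 and (4.7) give
$$n_k\lesssim\|f\|_{*,k}+n_{k-1}+\gamma^{-1}n_k.$$
For large $\gamma$ the last term is absorbed, and induction on $k\le s$ concludes the proof. ∎

## 5. Existence of viscous shocks

*Proof of Theorem 1.6.* Take $s=2(\lfloor d/2\rfloor+1)$ and fix $\gamma$ as in Proposition 4.4. On bounded time intervals the weight $e^{-\gamma t}$ is now harmless.

**1. The remainder.** Write
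$$\mathcal E(u^a+w,\sigma+\nabla_T\varphi)=r+Lw+M\varphi+Q(w,\varphi).$$
Each term of $\mathcal E$ is a smooth function of $(u,\sigma)$ times one of
$$\nabla u,\qquad\nabla'^2u,\qquad\nabla'u\,\nabla'u,\qquad\nabla'\sigma\,\partial_zu.$$
Each term involving $\sigma$ contains a $z$-derivative of $u$. By Taylor's formula, $Q$ is therefore a finite sum of terms $\Phi(\mathsf a)\,\mathsf a_i\mathsf b_j$, where
$$\mathsf a=(w,\nabla'w,\nabla_T\varphi,\nabla_T^2\varphi),\qquad\mathsf b=(\nabla w,\nabla'^2w,\ cw,\ c'\nabla_T\varphi,\ c'\nabla_T^2\varphi).$$
Here $c=O(h+\varepsilon)$ and $c'=O(m)$, and $\Phi$ is a smooth function of small $\mathsf a$ and of coefficients that are $O(1)$.

Multiply $\mathsf a$ and $\mathsf b$ by a cutoff in $t$ equal to $1$ on $[-T_0,T_0]$, and call the resulting expression $Q_0$. Then $Q_0=Q$ on $\Omega$.

**2. Nonlinear estimates.** For each $z$ let
$$[g](z)=\sum_{|\alpha|\le s}\|Z^\alpha g(\cdot,z)\|_{L^2(dt\,dy)}.$$
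In Leibniz's formula, every factor but one carries at most $s/2$ derivatives. Such factors are bounded in $(t,y)$ by Sobolev's inequality, since $s/2>d/2$. Hence $[g_1g_2]\lesssim[g_1][g_2]$. For the same reason $[\Phi(\mathsf a)g]\lesssim[g]$ when $[\mathsf a]$ is small.

The one-dimensional inequality $\sup_z|g|^2\le2\|g\|\,\|\partial_zg\|$ and the definition of $\mathcal N_s$ give
$$\sup_z[\mathsf a]\lesssim\varepsilon^{-1/4}\mathcal N_s,\qquad\|[\mathsf b]\|_{L^2(dz)}\lesssim\mathcal N_s .$$
By (4.1), $\|g\|_{*,s}\lesssim\varepsilon^{-1/2}\|[g]\|_{L^2(dz)}$. So, for any fixed $C_1$ and two pairs with $\mathcal N_s\le C_1\varepsilon$,
$$\|Q_0(w,\varphi)-Q_0(w',\varphi')\|_{*,s}\lesssim\varepsilon^{1/4}\,\mathcal N_s(w-w',\varphi-\varphi').\tag{5.1}$$

**3. The fixed point.** By Lemma 3.1, (4.1) and (4.3), $\|r_0\|_{*,s}\le C_0\varepsilon$. Let $(w_f,\varphi_f)$ be the solution given by Proposition 4.4. By (5.1), for small $\varepsilon$ the map
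$$f\mapsto-r_0-Q_0(w_f,\varphi_f)$$
is a contraction of the ball $\|f\|_{*,s}\le2C_0\varepsilon$. Its fixed point gives a pair $(w,\varphi)$ with $\mathcal N_s(w,\varphi)\lesssim\varepsilon$.

Set
$$u^\varepsilon=u^a+w,\qquad\psi^\varepsilon=\psi+\varepsilon\varphi.$$
On $\Omega$ we have $d\psi^\varepsilon=\sigma+\nabla_T\varphi$, and therefore $\mathcal E(u^\varepsilon,d\psi^\varepsilon)=0$. The functions $u^\varepsilon$ and $\nabla'u^\varepsilon$ are Hölder continuous across $x=0$, so the transmission conditions $[u^\varepsilon]=[\partial_xu^\varepsilon]=0$ of [GMWZ] hold. The function $\varphi=\Pi\varphi$ is smooth, and $u^\varepsilon$ is a classical solution by parabolic regularity.

**4. Convergence.** On $\Omega$, the bounds of Step 2, Sobolev's inequality and (4.2) give
$$\|w\|_{L^\infty}\lesssim\varepsilon^{3/4},\qquad\|w\|_{L^2(dt\,dy\,dx)}\lesssim\sqrt\varepsilon\,\|w\|\lesssim\varepsilon,\qquad\|\varepsilon\varphi\|_{W^{1,\infty}}\lesssim\varepsilon .$$
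Finally, $u^a$ differs from $u_\pm+W-u_\pm|_{x=0}$ by a function of size $O(\varepsilon)$ with bounded support. This proves the theorem. ∎
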